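\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Vol}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Nonlinear ultrasound imaging in rough media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Westervelt equation in a three-dimensional medium whose density, sound speed and coefficient of nonlinearity are all unknown and may be discontinuous. We prove that the Dirichlet-to-Neumann map on an arbitrarily small boundary patch determines the three coefficients and the domain, up to a change of variables if the density is anisotropic. The sound speed and the nonlinearity need only be measurable, bounded and bounded away from zero. The density need only have the unique continuation property. This holds for piecewise Lipschitz densities and for generic bounded measurable ones, and without it uniqueness can fail for H\"older continuous coefficients. The data are taken for all times in the lossless case, and for an arbitrarily short time in the diffusive case. The proof applies Weyl's law to the medium under a static load. It also shows that the resonance frequencies under such loads alone determine the shape and the sound speed of an isotropic body.
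\end{abstract}

\section{Introduction}\label{sec:intro}

Harmonic and contrast-enhanced ultrasound form images from the nonlinear part of the response of tissue to sound. The medium through which this response travels is far from smooth. Density and sound speed jump at bone, fat and vessel walls, they fluctuate on scales below the wavelength, and fibrous tissue is anisotropic. None of this structure is known in advance, and the transducer touches only a small part of the body. In such a medium rays need not even be defined, whereas most mathematical results on nonlinear imaging rely on them.

The aim of this paper is to show that the nonlinear response nevertheless determines the whole medium. Let $\Omega\subset\R^3$ be a bounded connected Lipschitz domain. We consider the heterogeneous Westervelt equation
\begin{equation}\label{main}
\begin{aligned}
\partial_t^2\bigl(\kappa(x)p-\beta(x)p^2\bigr)-\nabla\cdot\sigma(x)\nabla(p+b\,\partial_tp)&=0&&\text{in }(0,T)\times\Omega,\\
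p&=f&&\text{on }(0,T)\times\partial\Omega,\\
p=\partial_tp&=0&&\text{on }\{t=0\}.
\end{aligned}
\end{equation}
Here $p$ is the pressure, $\sigma$ the inverse density, $\kappa$ the compressibility, $\beta$ the coefficient of nonlinearity, and the constant $b\ge0$ measures the diffusivity of sound. All coefficients are real, bounded and measurable. The matrix $\sigma$ is symmetric and uniformly positive definite, and $\kappa$ is bounded below by a positive constant. We call $(\Omega,\sigma,\kappa,\beta,b)$ a \emph{medium}. If $\sigma$ is scalar, the sound speed is $c=(\sigma/\kappa)^{1/2}$.

Fix an open set $W\subset\R^3$ such that $\Gamma=\partial\Omega\cap W$ is nonempty. This is the accessible part of the boundary. The measurements are encoded in the local Dirichlet-to-Neumann (DtN) map
\[
\Lambda_Tf=\nu\cdot\sigma\nabla(p+b\,\partial_tp)\big|_{(0,T)\times\Gamma},\qquad f\in C_c^\infty((0,T)\times W),
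\]
which is defined for small $f$ in Section \ref{sec:wp}. For two media, $\Lambda_T^{(1)}=\Lambda_T^{(2)}$ means that for each $f$ the two maps agree at $\epsilon f$ for all sufficiently small $\epsilon$.

Acosta, Uhlmann and Zhai \cite{AUZ} treated the case $\sigma=I$, $b=0$, $\Gamma=\partial\Omega$, with a known smooth speed. They recovered a smooth $\beta$ when the travel time metric is non-trapping, has strictly convex boundary, and either has no conjugate points or admits a convex foliation. Wendels \cite{Wen} proved stability under the foliation condition, also for an unknown speed close to a reference one. Further results in the line of research started in \cite{KLU} include \cite{UZ,ES,QXYZ}. They use Gaussian beams, geometric optics or the propagation of singularities, all of which require a smooth speed. For the simultaneous recovery of several coefficients in diffusive models, see \cite{KR,AP}.

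In the linear problem, the boundary control method determines smooth media \cite{BK} and piecewise smooth polyhedra \cite{KK}. At zero frequency, a Lipschitz scalar $\sigma$ is determined by full data \cite{CR}. Two recent preprints show that a smooth anisotropic $\sigma$ is determined by partial data \cite{OA1}, and that a bounded measurable scalar $\sigma$ is in general not determined \cite{OA2}. We know of no published result that determines $(\sigma,\kappa)$ from linear data in the class considered below, and our proof does not pass through one.

A bounded, measurable, symmetric, uniformly positive definite field $\sigma$ on $\R^3$ has the \emph{unique continuation property} if the following holds. Whenever $D\subset\R^3$ is open and connected and $V\in L^\infty(D)$ is real, an $H^1_{\rm loc}$ solution of $-\nabla\cdot\sigma\nabla u+Vu=0$ in $D$ that vanishes on a nonempty open set vanishes identically. We call $\sigma$ on $\Omega$ \emph{admissible} if it is the restriction of such a field. For a bi-Lipschitz map $\Phi$ with $J=|\det D\Phi|$, put
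\[
\Phi_*(\sigma,\kappa,\beta)=\Bigl(\frac{D\Phi\,\sigma\,D\Phi^{\mathsf T}}{J},\ \frac{\kappa}{J},\ \frac{\beta}{J}\Bigr)\circ\Phi^{-1}.
\]
This change of variables preserves $\Lambda_T$ if $\Phi$ fixes $\Gamma$ pointwise. Our main result says that there is no other ambiguity.

\begin{theorem}\label{thm:main}
Let $(\Omega_j,\sigma_j,\kappa_j,\beta_j,b_j)$, $j=1,2$, be media with $\Omega_1\cap W=\Omega_2\cap W$. Assume that $\sigma_j$ is admissible and that $|\beta_j|$ is bounded below by a positive constant. Assume also that one of the following holds:
\begin{enumerate}
\item $\Lambda_T^{(1)}=\Lambda_T^{(2)}$ for every $T>0$;
\item $b_1,b_2>0$, and $\Lambda_T^{(1)}=\Lambda_T^{(2)}$ for one $T>0$.
\end{enumerate}
Then $b_1=b_2$, and there is a bi-Lipschitz map $\Phi$ of $\overline\Omega_1$ onto $\overline\Omega_2$, equal to the identity on $\Gamma$, such that
\[
(\sigma_2,\kappa_2,\beta_2)=\Phi_*(\sigma_1,\kappa_1,\beta_1).
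\]
If $\sigma_1$ and $\sigma_2$ are scalar, then $\Omega_1=\Omega_2$ and $(\sigma_1,\kappa_1,\beta_1)=(\sigma_2,\kappa_2,\beta_2)$ almost everywhere.
\end{theorem}

There is no geometric hypothesis, and no regularity is asked of $\kappa$ or $\beta$. Piecewise Lipschitz fields with unknown interfaces are admissible, and so is a generic bounded measurable field in the sense of Baire (Proposition \ref{prop:adm}). Admissibility cannot be replaced by H\"older continuity of any order less than one (Proposition \ref{prop:sharp}). The lower bound on $|\beta|$ is natural, since $\beta$ is positive in water and in soft tissue. If $\sigma$ is known, then an arbitrary $\beta\in L^\infty$ is determined, whatever the unknown speed (Corollary \ref{cor:beta}).

Theorem \ref{thm:main} follows from a result that needs much less data. For $f\in C_c^\infty(W)$, let $h^f$ solve $\nabla\cdot\sigma\nabla h^f=0$ in $\Omega$ with $h^f=f$ on $\partial\Omega$. This is a static solution of the equation in \eqref{main}, and we think of $f$ as a load. Small vibrations around it are governed by the eigenvalue problem
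\begin{equation}\label{loaded}
-\nabla\cdot\sigma\nabla u=\lambda\,(\kappa-2\beta h^f)\,u,\qquad u\in H_0^1(\Omega).
\end{equation}
Suppose that $f$ is so small that $\kappa-2\beta h^f\ge\kappa/2$, and let $n_f(\lambda)$ be the number of eigenvalues below $\lambda$. Birman and Solomyak \cite{BS} proved that Weyl's law holds for bounded measurable coefficients (see also \cite{BNR}):
\begin{equation}\label{weyl}
\lim_{\lambda\to\infty}6\pi^2\lambda^{-3/2}n_f(\lambda)=\Vol(f):=\int_\Omega\frac{(\kappa-2\beta h^f)^{3/2}}{(\det\sigma)^{1/2}}\dd x .
\end{equation}
The number $\Vol(f)$ is the volume of the loaded body in its travel time metric.

\begin{theorem}\label{thm:vol}
Consider two media with $\Omega_1\cap W=\Omega_2\cap W$, with $\sigma_j$ admissible and $|\beta_j|$ bounded below by a positive constant. Assume that $\Vol_1(\epsilon f)=\Vol_2(\epsilon f)$ for each $f\in C_c^\infty(W)$ and all small $\epsilon$. This holds in particular if the eigenvalues of \eqref{loaded} agree for small loads. Then
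\begin{equation}\label{gauge}
(\sigma_2,\kappa_2,\beta_2)=\gamma\,\Phi_*(w^2\sigma_1,\,w^2\kappa_1,\,w^3\beta_1).
\end{equation}
Here $\gamma>0$ is a constant and $\Phi:\overline\Omega_1\to\overline\Omega_2$ is a bi-Lipschitz bijection equal to the identity on $\Gamma$. The function $w\in C(\Omega_1\cup\Gamma)$ is bounded between positive constants and satisfies $\nabla\cdot\sigma_1\nabla w=0$ and $w|_\Gamma=1$. If $\Gamma=\partial\Omega_1$, then $w\equiv1$. If $\sigma_1$ and $\sigma_2$ are scalar, then $\Phi$ is the identity, so that $\Omega_1=\Omega_2$ and $c_1=c_2$.
\end{theorem}

Thus one can hear the shape and the sound speed of a nonlinear body by pressing on a small patch of it. The reason is that the exponent $3/2$ in \eqref{weyl} is not an integer. Although the equation is only quadratic, the Taylor series of $\Vol$ contains all moments of the functions $(\beta/\kappa)h^f$. The data therefore determine the joint distribution of these functions, which is a copy of the body.

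Several ingredients come from earlier work. Representing a point by the values of harmonic functions at that point is the Poisson embedding of Lassas, Liimatainen and Salo \cite{LLS}. Linearization at nonzero solutions goes back to Isakov \cite{Isa}. The full spectra of a family of boundary conditions were used as data for linear equations in \cite{KLW,HKLO}. To our knowledge, the recovery of the embedding from the Weyl constant is new.

Section \ref{sec:wp} proves well-posedness for measurable coefficients. In Section \ref{sec:lin} we show that the DtN map determines the spectrum of \eqref{loaded}. Both theorems are proved in Section \ref{sec:proof}. Section \ref{sec:adm} discusses admissibility and its sharpness, and Section \ref{sec:concl} contains closing remarks.

\section{Well-posedness for small inputs}\label{sec:wp}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and
\[
X=H^1(\Omega)\cap L^\infty(\Omega),\quad \D=C_c^\infty(W;\R),\quad a(u,v)=\int_\Omega\sigma\nabla u\cdot\nabla v,\quad A=-\nabla\cdot\sigma\nabla,\quad L=1+b\,\partial_t.
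\]
A local weak solution of $Au=0$ is called \emph{harmonic}. The following facts hold for measurable $\sigma$ \cite[Chapter 8]{GT}. Harmonic functions are continuous, and they satisfy the strong maximum principle, the local $L^2$ to $L^\infty$ estimate and the scale invariant Harnack inequality. Their locally uniform limits are harmonic. For $f\in\D$ we have $h^f\in C(\overline\Omega)$. Finally, since the dimension is three,
\begin{equation}\label{ell}
\|u\|_X\le C\|Au\|,\qquad u\in H_0^1(\Omega),\quad Au\in L^2(\Omega).
\end{equation}

Let $\rho(t,x)$ be bounded between positive constants, with $\partial_t\rho$ bounded. Suppose that $u$ has values in $H_0^1$, has zero initial data, and solves $\partial_t(\rho\,\partial_tu)+LAu=F$. Multiplication by $\partial_tu$ gives
\begin{equation}\label{energy}
\|\partial_tu(t)\|+\|u(t)\|_{H^1}\le C\int_0^t\|F(t')\|\dd t',\qquad 0\le t\le T.
\end{equation}
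The constant is independent of $T$ if $\rho$ is independent of $t$.

Suppose in addition that $\rho$ and $F$ are smooth in $t$, with values in $L^\infty$ and $L^2$ respectively, and that $F$ vanishes near $t=0$. Galerkin's method, with \eqref{energy} applied to time derivatives, then gives a solution in $C^\infty([0,T];H^1_0)$. The causal inverse of $L$ is the identity or convolution with the probability density $b^{-1}e^{-t/b}$, $t>0$. Hence $Au\in C^\infty([0,T];L^2)$, and $u\in C^\infty([0,T];X)$ by \eqref{ell}.

In particular, for $f\in C_c^\infty((0,T)\times W)$ we can define $p_k=p_k[f]\in C^\infty([0,T];X)$, with zero initial data, by
\begin{equation}\label{rec}
\kappa\,\partial_t^2p_k+LAp_k=\beta\,\partial_t^2\sum_{i=1}^{k-1}p_ip_{k-i},\qquad p_1|_{\partial\Omega}=f,\qquad p_k|_{\partial\Omega}=0\quad(k\ge2).
\end{equation}
For the nonlinear problem we use the norm
\[
\tn p=\operatorname*{ess\,sup}_{0<t<T}\Bigl(\sum_{j\le4}\|\partial_t^jp\|+\sum_{j\le3}\|\partial_t^jp\|_{H^1}+\sum_{j\le2}\|\partial_t^jp\|_{L^\infty}\Bigr).
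\]

\begin{theorem}\label{thm:wp}
For each medium and each $T>0$ there is $r>0$ with the following property. For $f\in C_c^\infty((0,T)\times W)$ and small $\epsilon$, problem \eqref{main} with boundary value $\epsilon f$ has exactly one solution with $\tn p\le r$. For every $k$,
\[
\sup_{0\le t\le T}\Bigl\|p-\sum_{j=1}^k\epsilon^jp_j[f]\Bigr\|_{H^1}=O(|\epsilon|^{k+1}).
\]
\end{theorem}

\begin{proof}
Let $h(t)=h^{f(t)}$. Take $v\in C^\infty([0,T];X)$ with $\tn v\le r$, where $r$ is so small that $\rho_v=\kappa-2\beta v\ge\kappa/2$. Let $p=\epsilon h+u$, with $u(t)\in H_0^1$ and zero initial data, solve
\begin{equation}\label{frozen}
\partial_t(\rho_v\,\partial_tp)+LAp=0.
\end{equation}
A fixed point of $v\mapsto p$ solves \eqref{main}. Note that
\begin{equation}\label{prod}
\|\partial_t^iv\,\partial_t^lp\|\le\tn v\,\tn p\qquad\text{if }i,l\le4\text{ and }i+l\le5 .
\end{equation}
For $j\le3$, differentiation of \eqref{frozen} gives
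\[
\partial_t(\rho_v\,\partial_t^{j+1}u)+LA\,\partial_t^ju=-\epsilon\,\partial_t(\rho_v\,\partial_t^{j+1}h)+2\beta\sum_{i=1}^j\binom ji\partial_t\bigl(\partial_t^iv\,\partial_t^{j+1-i}p\bigr).
\]
By \eqref{energy} and \eqref{prod}, the first two sums in $\tn p$ are at most $C_f|\epsilon|+C\tn v\,\tn p$. The third sum has the same bound, by \eqref{ell} and the identity
\[
LA\,\partial_t^ju=-\kappa\,\partial_t^{j+2}p+2\beta\,\partial_t^{j+1}(v\,\partial_tp),\qquad j\le2.
\]
Thus $\tn p\le2C_f|\epsilon|\le r$ if first $r$ and then $\epsilon$ are chosen small.

If $p'$ corresponds to $v'$, then $d=p-p'$ satisfies
\begin{equation}\label{diff}
\partial_t(\rho_v\,\partial_td)+LAd=2\beta\,\partial_t\bigl((v-v')\,\partial_tp'\bigr).
\end{equation}
The right side has norm at most $Cr(\|v-v'\|+\|\partial_t(v-v')\|)$. For small $r$, the map $v\mapsto p$ is therefore a contraction in the norm $\sup_t(\|\partial_t\cdot\|+\|\cdot\|_{H^1})$. Its iterates converge to a solution, which satisfies $\tn p\le r$ by weak compactness. The same estimate proves uniqueness.

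Finally, $P=\sum_{j\le k}\epsilon^jp_j$ solves the equation up to an error of size $O(|\epsilon|^{k+1})$ in $C([0,T];L^2)$. We apply \eqref{energy} to \eqref{diff} with $v=p$ and $v'=p'=P$, with this error added, and obtain the expansion.
\end{proof}

The DtN map is understood weakly:
\[
\langle\Lambda_T(\epsilon f),g\rangle=\int_0^T\Bigl(a(p,\,g-b\,\partial_tg)+\int_\Omega(\kappa p-\beta p^2)\,\partial_t^2g\Bigr)\dd t,\qquad g\in C_c^\infty((0,T)\times W).
\]
By Theorem \ref{thm:wp}, it determines for every $k\ge1$ and $g\in\D$ the smooth function
\begin{equation}\label{Rk}
R_k[f](t)=a(Lp_k,g)+\int_\Omega\partial_t^2\Bigl(\kappa p_k-\beta\sum_{i=1}^{k-1}p_ip_{k-i}\Bigr)g,\qquad0<t<T.
\end{equation}

\section{Linearization at a static load}\label{sec:lin}

Let $\rho(x)$ be bounded between positive constants, and put $a_z(u,v)=a(u,v)+z\int_\Omega\rho uv$. For $f,g\in\D$, define the DtN form
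\[
\N_\rho(z)[f,g]=a_z(u,g),\qquad\text{where }(A+z\rho)u=0,\quad u-f\in H_0^1(\Omega).
\]
It is meromorphic in $z\in\mathbb C$. We first show that the nonlinear data determine this form for the loaded medium. No load is actually applied: it appears as a limit of slowly growing exponential inputs.

\begin{proposition}\label{prop:load}
Consider two media with $\Omega_1\cap W=\Omega_2\cap W$ that satisfy condition 1 or condition 2 of Theorem \ref{thm:main}. Then $b_1=b_2$. Moreover, if $f_0\in\D$, $\epsilon$ is small, and $\rho_j=\kappa_j-2\epsilon\beta_jh_j^{f_0}$, then $\N^{(1)}_{\rho_1}=\N^{(2)}_{\rho_2}$ as meromorphic functions.
\end{proposition}

\begin{proof}
Fix $f_0,f_1,g\in\D$.

\emph{Step 1: inputs on a half-line.} For $\omega>0$ and a Banach space $Y$, let $\E(Y)$ be the Fr\'echet space of smooth functions $u:(-\infty,0]\to Y$ such that $\sup_te^{-\omega t}\|\partial_t^ju(t)\|_Y<\infty$ for every $j$. For $F\in\E(L^2)$, the equation $\kappa\partial_t^2u+LAu=F$ has a unique solution in $\E(H_0^1\cap L^\infty)$, and it depends continuously on $F$. To see this, cut off $F$ in the distant past, apply \eqref{energy} to all time derivatives with a constant independent of $T$, and use \eqref{ell}.

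The space $\E(X)$ is an algebra. Hence \eqref{rec} defines $p_k[f]\in\E(X)$ for $f\in\E(\operatorname{span}\{f_0,f_1\})$, and
\[
D_k[f]=R_k^{(1)}[f](0)-R_k^{(2)}[f](0)
\]
is a continuous homogeneous polynomial in $f$. By translation in time and causality, $\Lambda_T^{(1)}=\Lambda_T^{(2)}$ implies that
\begin{equation}\label{short}
D_k[f]=0\qquad\text{if }f\text{ vanishes for }t\le-T/2 .
\end{equation}

\emph{Step 2: exponential inputs.} Let $\delta,s>0$, take $\omega<\min(\delta,s)$, and set $f=\epsilon e^{\delta t}f_0+\eta e^{st}f_1$. By uniqueness, the coefficient of $\epsilon^k\eta^l$ in $p_{k+l}[f]$ is $e^{s_{kl}t}u_{kl}$, where $s_{kl}=k\delta+ls$ and
\begin{equation}\label{freq}
\bigl((1+bs_{kl})A+s_{kl}^2\kappa\bigr)u_{kl}=s_{kl}^2\,\beta S_{kl},\qquad S_{kl}=\sum_{i=0}^k\sum_{j=0}^lu_{ij}\,u_{k-i,l-j}.
\end{equation}
Here $u_{00}=0$, the boundary values of $u_{10}$ and $u_{01}$ are $f_0$ and $f_1$, and all other $u_{kl}$ lie in $H_0^1$. The coefficient of $\epsilon^k\eta$ in $R_{k+1}[f](0)$ is
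\[
r_k(\delta,s)=(1+bs_{k1})\,a(u_{k1},g)+s_{k1}^2\int_\Omega(\kappa u_{k1}-\beta S_{k1})\,g .
\]
We claim that $r_k^{(1)}(\delta,s)=r_k^{(2)}(\delta,s)$ for all $k\ge0$. Under condition 1 this follows from \eqref{short}, because $f$ is the limit in $\E$ of its cutoffs in the distant past.

Under condition 2, consider $d(\zeta)=(r_k^{(1)}-r_k^{(2)})(\zeta\delta,\zeta s)$, which is real analytic for $\zeta>0$. Keep $\omega$ fixed. For $\zeta\ge1$, split $\epsilon e^{\zeta\delta t}f_0+\eta e^{\zeta st}f_1$ with a fixed cutoff into a part supported in $t\ge-T/2$ and a part supported in $t\le-T/4$. Each seminorm of the first part grows at most polynomially in $\zeta$, and each seminorm of the second part decays exponentially. So \eqref{short} gives $d(\zeta)=O(e^{-c_0\zeta})$ as $\zeta\to+\infty$, with $c_0>0$.

Now let $\zeta$ be complex and large, with $|\arg\zeta|\le3\pi/4$. Solving \eqref{freq} amounts to inverting $A+m\kappa$, where $m=(\zeta s_{kl})^2/(1+b\zeta s_{kl})$. Since $b>0$, we have $|\arg m|\le4\pi/5$. Therefore
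\[
\Bigl|a(u,\bar u)+m\int_\Omega\kappa|u|^2\Bigr|\ge\sin(\pi/5)\,a(u,\bar u),
\]
and by \eqref{ell} the inverse maps $L^2$ to $X$ with norm $O(|m|)$. It follows that $d$ is holomorphic and polynomially bounded in this region. For large $\zeta_1$ and $M$, substitute $\zeta=\zeta_1+\xi^{3/2}$ in $\zeta^{-M}d(\zeta)$. The result is bounded and holomorphic in $\operatorname{Re}\xi>0$, and it decays faster than every exponential on the positive axis. By the Phragm\'en--Lindel\"of principle it vanishes. Hence $d(1)=0$, which proves the claim.

\emph{Step 3: the limit $\delta\to0$.} Put $h=h^{f_0}$ and $z=s^2/(1+bs)$. By \eqref{freq} and \eqref{ell}, we have $u_{10}\to h$ in $X$. For $k\ge2$ we have $u_{k0}\to0$ in $X$, because of the factor $s_{k0}^2$. By induction, $u_{k1}\to v_k$ in $X$, where $v_{-1}=0$ and
\[
(A+z\kappa)v_k=2z\beta h\,v_{k-1},\qquad v_0|_{\partial\Omega}=f_1,\qquad v_k|_{\partial\Omega}=0\quad(k\ge1).
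\]
These are the Taylor coefficients in $\epsilon$ of the solution of $(A+z(\kappa-2\epsilon\beta h))v=0$ with boundary value $f_1$. Consequently $\lim_{\delta\to0}r_k(\delta,s)$ is the $k$th Taylor coefficient of
\[
\epsilon\mapsto(1+bs)\,\N_{\kappa-2\epsilon\beta h}(z)[f_1,g].
\]
This function is real analytic as long as $\kappa-2\epsilon\beta h\ge\kappa/2$. So it is the same for both media, for $\epsilon$ in an interval independent of $s$, $f_1$ and $g$.

Take $\epsilon=0$ and $f_1=g$ nonconstant on $\Gamma$. The function then equals $(1+bs)\,a(h^g,h^g)+O(s^2)$ as $s\to0$, with $a(h^g,h^g)>0$. This gives $b_1=b_2$. As $s$ ranges over $(0,\infty)$, so does $z$, and analytic continuation in $z$ completes the proof.
\end{proof}

Admissibility enters our arguments only through the next lemma.

\begin{lemma}\label{lem:ucp}
Let $\sigma$ be admissible and $V\in L^\infty(\Omega)$. Let $K\subset\Omega$ be a finite, possibly empty, union of disjoint closed balls, and let $B\subset W\setminus K$ be an open ball centered on $\Gamma$. Suppose that $Au+Vu=0$ in $\Omega\setminus K$, that $u\in H^1(\Omega\cap B)$ has zero trace on $\Gamma\cap B$, and that $a(u,g)+\int_\Omega Vug=0$ for all $g\in C_c^\infty(B)$. Then $u=0$ in $\Omega\setminus K$.
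\end{lemma}

\begin{proof}
The extension of $u$ by zero is an $H^1_{\rm loc}$ solution in the connected open set $(\Omega\setminus K)\cup B$. It vanishes on the nonempty open set $B\setminus\overline\Omega$.
\end{proof}

\begin{lemma}\label{lem:spec}
If $\sigma$ is admissible, then $\N_\rho$ determines the Dirichlet eigenvalues of $A\phi=\lambda\rho\phi$, with their multiplicities.
\end{lemma}

\begin{proof}
Let $\phi_k$ be a basis of real eigenfunctions, orthonormal in $L^2(\rho\dd x)$. Expanding $u-f$ in this basis gives
\[
\N_\rho(z)[f,g]=a_z(f,g)-\sum_k\frac{a_z(\phi_k,f)\,a_z(\phi_k,g)}{\lambda_k+z}.
\]
The residue at $z=-\lambda$ is the bilinear form $-\sum_{\lambda_k=\lambda}a_{-\lambda}(\phi_k,f)\,a_{-\lambda}(\phi_k,g)$. By Lemma \ref{lem:ucp}, the functionals $a_{-\lambda}(\phi_k,\cdot)$ with $\lambda_k=\lambda$ are linearly independent on $\D$. So the rank of the residue is the multiplicity of $\lambda$.
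\end{proof}

Proposition \ref{prop:load}, Lemma \ref{lem:spec} and \eqref{weyl} show that the hypotheses of Theorem \ref{thm:main} imply
\begin{equation}\label{volumes}
\Vol_1(\epsilon f)=\Vol_2(\epsilon f)\qquad\text{for each }f\in\D\text{ and all small }\epsilon.
\end{equation}

\section{Proof of the main theorems}\label{sec:proof}

Throughout this section, $\sigma_1$ and $\sigma_2$ are admissible, $\Omega_1\cap W=\Omega_2\cap W$, and \eqref{volumes} holds. For each medium put
\[
q=\beta/\kappa,\qquad\mathrm d\mu=\kappa^{3/2}(\det\sigma)^{-1/2}\dd x ,
\]
with Borel representatives of all coefficients.

\subsection{Embedding by harmonic functions}

We start with the usual Runge approximation.

\begin{lemma}\label{lem:runge}
Let $K\subset\Omega$ be a finite union of disjoint closed balls, and let $u$ be harmonic near $K$. Then $u$ is a uniform limit on $K$ of functions $h^f$ with $f\in\D$.
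\end{lemma}

\begin{proof}
Enlarge the balls slightly to get a set $K'$ of the same kind, near which $u$ is harmonic. By the local $L^2$ to $L^\infty$ estimate, it suffices to approximate in $L^2(K')$. Let $\psi\in L^2(K')$ be orthogonal to every $h^f$, extend it by zero, and let $v\in H_0^1(\Omega)$ solve $Av=\psi$. For $f\in\D$,
\[
a(v,f)=a(v,f-h^f)=\int\psi\,(f-h^f)=\int\psi f .
\]
Lemma \ref{lem:ucp} gives $v=0$ outside $K'$. Therefore $\int\psi u=a(v,u)=0$.
\end{proof}

Let $\mathcal M$ be the space of finite signed measures on $W$, with the weak-$*$ topology of $C_0(W)^*$. Its closed balls are compact and metrizable. Since $|h^f|\le\sup|f|$, the formula
\[
H(x)(f)=h^f(x),\qquad f\in\D,
\]
defines a continuous map $H:\overline\Omega\to\mathcal M$, whose values are nonnegative measures carried by $\Gamma$. It has the following properties.
\begin{enumerate}
\item[(H1)] $H(x)=\delta_x$ for $x\in\Gamma$, and $H(x)=0$ for $x\in\partial\Omega\setminus\Gamma$.
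\item[(H2)] For $x\in\Omega$, the measure $H(x)$ charges every nonempty open subset of $\Gamma$.
\item[(H3)] If $x\ne x'$ lie in $\Omega\cup\Gamma$, then $H(x)$ and $H(x')$ are linearly independent.
\end{enumerate}
Property (H2) is the strong maximum principle. For two interior points, (H3) follows from Lemma \ref{lem:runge}, applied to functions that are constant near each point. The other cases follow from (H1) and (H2).

\subsection{Recovery of the embedding from the volume}

Define $Q_j(x)=q_j(x)H_j(x)$ for $x\in\Omega_j$.

\begin{lemma}\label{lem:law}
The measures $(Q_1)_*\mu_1$ and $(Q_2)_*\mu_2$ on $\mathcal M$ coincide.
\end{lemma}

\begin{proof}
For small $\epsilon$,
\[
\Vol(\epsilon f)=\int_\Omega(1-2\epsilon qh^f)^{3/2}\dd\mu=\sum_{k=0}^\infty\binom{3/2}{k}(-2\epsilon)^k\int_\Omega(qh^f)^k\dd\mu .
\]
None of the binomial coefficients is zero. By \eqref{volumes}, the two measures therefore give the same integral to the function $m\mapsto m(f)^k$ on $\mathcal M$, for all $k\ge0$ and $f\in\D$. By polarization, the same is true of every product $m(f_1)\cdots m(f_k)$. Both measures are carried by a closed ball of $\mathcal M$. On this ball the products span a unital algebra that separates points, so the Stone--Weierstrass theorem applies.
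\end{proof}

From now on, except in Corollary \ref{cor:beta}, we assume that $q_0\le|q_j|\le q_0^{-1}$ for some $q_0>0$.

\begin{proposition}\label{prop:homeo}
There are a homeomorphism $\Phi:\Omega_1\cup\Gamma\to\Omega_2\cup\Gamma$ and a continuous function $w:\Omega_1\cup\Gamma\to[q_0^2,q_0^{-2}]$, with $\Phi=\mathrm{id}$ and $w=1$ on $\Gamma$, such that
\begin{equation}\label{corr}
h_1^f=w\cdot(h_2^f\circ\Phi)\quad(f\in\D),\qquad\Phi_*\mu_1=\mu_2,\qquad q_2\circ\Phi=w\,q_1\quad\text{a.e.}
\end{equation}
\end{proposition}

\begin{proof}
The map $Q_2$ takes values in the compact set $\{\alpha H_2(y):y\in\overline\Omega_2,\ q_0\le|\alpha|\le q_0^{-1}\}$. By Lemma \ref{lem:law}, so does $Q_1$ almost everywhere. Thus, for almost every $x\in\Omega_1$, the measure $H_1(x)$ lies in the compact set
\[
\{\alpha H_2(y):y\in\overline\Omega_2,\ q_0^2\le|\alpha|\le q_0^{-2}\}.
\]
By continuity, this holds for every $x\in\overline\Omega_1$.

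Let $x\in\Omega_1\cup\Gamma$ and write $H_1(x)=\alpha H_2(y)$. By (H1)--(H3), the pair $(y,\alpha)$ is unique and $\alpha>0$. Moreover, $y\in\Omega_2$ if $x\in\Omega_1$, and $(y,\alpha)=(x,1)$ if $x\in\Gamma$. Put $\Phi(x)=y$ and $w(x)=\alpha$. If $x_n\to x$ in $\Omega_1\cup\Gamma$, then every limit point $(y',\alpha')$ of $(\Phi(x_n),w(x_n))$ satisfies $H_1(x)=\alpha'H_2(y')$. By uniqueness, $\Phi$ and $w$ are continuous. Exchanging the two media gives a continuous inverse of $\Phi$. This proves the first identity in \eqref{corr}.

By (H3), the continuous map $\iota(\alpha,y)=\alpha H_2(y)$ is injective on the $\sigma$-compact space $(\R\setminus\{0\})\times\Omega_2$. It is therefore a Borel isomorphism onto its image. Since $Q_1=\iota\circ(wq_1,\Phi)$ and $Q_2=\iota\circ(q_2,\mathrm{id})$, Lemma \ref{lem:law} gives
\[
(wq_1,\Phi)_*\mu_1=(q_2,\mathrm{id})_*\mu_2 .
\]
The measure on the right has second marginal $\mu_2$ and is carried by the graph of $q_2$. This gives the other two identities.
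\end{proof}

\subsection{Green functions}

So far $\Phi$ is only continuous. We obtain its regularity from the Dirichlet Green function $G$ of $A$, and we recall the following from \cite{LSW,GW}. The function $G$ is positive and symmetric. For fixed $y$, it is harmonic in $\Omega\setminus\{y\}$ and tends to zero at $\partial\Omega$. For $F\in L^2$, the function $\int G(\cdot,y)F(y)\dd y$ is the $H_0^1$ solution of $Au=F$. With $C$ independent of $x$ and $y$,
\begin{equation}\label{green}
C^{-1}|x-y|^{-1}\le G(x,y)\le C|x-y|^{-1}\qquad\text{if }|x-y|\le\tfrac12\operatorname{dist}(y,\partial\Omega).
\end{equation}
We also need a classical theorem of B\^ocher type, whose short proof we include.

\begin{lemma}\label{lem:bocher}
A positive harmonic function $U$ on $\Omega\setminus\{y\}$ that tends to zero at $\partial\Omega$ is a constant multiple of $G(\cdot,y)$.
\end{lemma}

\begin{proof}
Write $G=G(\cdot,y)$. For small $r$, let $m(r)$ and $M(r)$ be the minimum and maximum of $U/G$ on the sphere $|x-y|=r$. By the maximum principle, $m(r)G\le U\le M(r)G$ outside this sphere. Hence $m(r)$ decreases to a limit $m_0$ as $r\downarrow0$, and $U-m_0G\ge0$. Harnack's inequality on the sphere, applied to $U-m_0G$ and to $G$, gives $M(r)-m_0\le C(m(r)-m_0)\to0$. So $U=m_0G$.
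\end{proof}

\begin{proposition}\label{prop:green}
The function $w$ is $\sigma_1$-harmonic, and there is a constant $\gamma>0$ such that
\begin{equation}\label{GG}
G_1(x,y)=\gamma\,w(x)\,w(y)\,G_2(\Phi(x),\Phi(y)).
\end{equation}
The map $\Phi$ extends to a bi-Lipschitz map of $\overline\Omega_1$ onto $\overline\Omega_2$.
\end{proposition}

\begin{proof}
Let $u$ be $\sigma_2$-harmonic near $\Phi(x)$, where $x\in\Omega_1$. By Lemma \ref{lem:runge}, $u$ is a uniform limit of functions $h_2^{f_n}$ near $\Phi(x)$. By \eqref{corr}, $h_1^{f_n}\to w\cdot(u\circ\Phi)$ uniformly near $x$. Hence $w\cdot(u\circ\Phi)$ is $\sigma_1$-harmonic near $x$. Taking $u=1$ shows that $w$ is $\sigma_1$-harmonic.

It also follows that $x\mapsto w(x)G_2(\Phi(x),\Phi(y))$ is positive and $\sigma_1$-harmonic in $\Omega_1\setminus\{y\}$. It tends to zero at $\partial\Omega_1$, since $w$ is bounded and $\Phi:\Omega_1\to\Omega_2$ is a homeomorphism. By Lemma \ref{lem:bocher}, it equals $m(y)G_1(x,y)$ for some $m(y)>0$. Thus
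\[
w(x)\,w(y)\,G_2(\Phi(x),\Phi(y))=m(y)\,w(y)\,G_1(x,y).
\]
The symmetry of both Green functions forces $m(y)w(y)$ to be constant. This proves \eqref{GG}.

By \eqref{green} and \eqref{GG}, there is $C$ such that each $y\in\Omega_1$ has a neighborhood in which
\[
C^{-1}|x-y|\le|\Phi(x)-\Phi(y)|\le C|x-y| .
\]
So $\Phi$ and $\Phi^{-1}$ increase the lengths of curves by at most the factor $C$. In a bounded connected Lipschitz domain the intrinsic distance is comparable to the Euclidean one. Both maps are therefore Lipschitz, and they extend to the closures.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vol}}

For a function $u$ on $\Omega_2$, write $\hat u=w\cdot(u\circ\Phi)$. Let $u\in H_0^1(\Omega_2)$ satisfy $A_2u=F\in L^2$. A change of variables and \eqref{GG} give
\[
\hat u(x)=\gamma^{-1}\int_{\Omega_1}G_1(x,y)\,w(y)^{-1}F(\Phi(y))\,J(y)\dd y .
\]
Therefore $\hat u\in H_0^1(\Omega_1)$, and
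\[
a_1(\hat u,\hat u)=\gamma^{-1}\int_{\Omega_2}Fu=\gamma^{-1}a_2(u,u).
\]
Such functions $u$ are dense in $H_0^1(\Omega_2)$, and $u\mapsto\hat u$ is continuous in $L^2$. So $a_1(\hat u,\hat u)=\gamma^{-1}a_2(u,u)$ for all $u\in H_0^1(\Omega_2)$.

If $\varphi$ is Lipschitz with compact support in $\Omega_1$, then
\[
a_1(w\varphi,w\varphi)=\int w^2\sigma_1\nabla\varphi\cdot\nabla\varphi+a_1(w,w\varphi^2),
\]
and the last term vanishes because $w$ is harmonic. Taking $\varphi=u\circ\Phi$, we get
\[
\int_{\Omega_2}\sigma_2\nabla u\cdot\nabla u=\gamma\int_{\Omega_1}w^2\sigma_1\nabla(u\circ\Phi)\cdot\nabla(u\circ\Phi),\qquad u\in C_c^\infty(\Omega_2).
\]
Apply this to $\chi\cos(\tau\xi\cdot x)$ and $\chi\sin(\tau\xi\cdot x)$ with $\chi\in C_c^\infty(\Omega_2)$. Adding the results, dividing by $\tau^2$ and letting $\tau\to\infty$ gives
\begin{equation}\label{sigma}
\sigma_2\circ\Phi=\gamma\,w^2J^{-1}D\Phi\,\sigma_1D\Phi^{\mathsf T}\quad\text{a.e.}
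\end{equation}
In particular, $\det\sigma_2\circ\Phi=\gamma^3w^6J^{-1}\det\sigma_1$. The identity $\Phi_*\mu_1=\mu_2$ reads
\[
J\,(\kappa_2\circ\Phi)^{3/2}(\det\sigma_2\circ\Phi)^{-1/2}=\kappa_1^{3/2}(\det\sigma_1)^{-1/2}.
\]
Hence $J\,\kappa_2\circ\Phi=\gamma w^2\kappa_1$. The last identity in \eqref{corr} then gives $J\,\beta_2\circ\Phi=\gamma w^3\beta_1$. This proves \eqref{gauge}. If $\Gamma=\partial\Omega_1$, then $w\equiv1$ by the maximum principle.

Suppose finally that $\sigma_1$ and $\sigma_2$ are scalar. By \eqref{sigma}, $D\Phi\,D\Phi^{\mathsf T}$ is a multiple of the identity almost everywhere. Liouville's theorem holds for bi-Lipschitz maps \cite{Geh}, so $\Phi$ is a M\"obius transformation. It fixes $\Gamma$, which is not contained in a circle or a line. Hence it is either the identity or the reflection in a sphere or plane containing $\Gamma$. A reflection exchanges the two sides of $\Gamma$, which is impossible because $\Omega_1$ and $\Omega_2$ coincide near $\Gamma$. So $\Phi$ is the identity, and \eqref{gauge} gives $\sigma_1/\kappa_1=\sigma_2/\kappa_2$. \qed

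\subsection{Proof of Theorem \ref{thm:main}}

We have $b_1=b_2$ by Proposition \ref{prop:load}, and Theorem \ref{thm:vol} applies by \eqref{volumes}. It remains to prove that $\gamma=1$ and $w\equiv1$. For this we use the identity $\N^{(1)}_{\kappa_1}=\N^{(2)}_{\kappa_2}$, which is Proposition \ref{prop:load} with $\epsilon=0$.

The derivative of $\N_\kappa(z)[f,f]$ at $z=0$ is $\int\kappa(h^f)^2$. With \eqref{gauge} and \eqref{corr}, this gives
\[
\int_{\Omega_1}\kappa_1(h_1^f)^2=\int_{\Omega_2}\kappa_2(h_2^f)^2=\gamma\int_{\Omega_1}\kappa_1w^2(h_2^f\circ\Phi)^2=\gamma\int_{\Omega_1}\kappa_1(h_1^f)^2 .
\]
So $\gamma=1$.

Next, take a ball $B$ centered on $\Gamma$ with $\overline B\subset W$, and take $f\in\D$ with $f\ge0$ and $f=1$ on $\overline B$. Put $h=h_1^f$ and $v=h_2^f\circ\Phi$. Both lie in $H^1(\Omega_1)\cap C(\overline\Omega_1)$ and equal $1$ on $\Gamma\cap\overline B$, and $v$ is positive on $\overline\Omega_1\cap\overline B$. Hence $w=h/v$ belongs to $H^1(\Omega_1\cap B)$.

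Let $g\in C_c^\infty(B)$. The Lipschitz function $g\circ\Phi^{-1}-g$ vanishes on $\partial\Omega_2$. By \eqref{sigma},
\begin{align*}
\N^{(2)}_{\kappa_2}(0)[f,g]&=a_2(h_2^f,g\circ\Phi^{-1})=\int w^2\sigma_1\nabla v\cdot\nabla g\\
&=\int\sigma_1(w\nabla h-h\nabla w)\cdot\nabla g=a_1(h,wg)-a_1(w,hg).
\end{align*}
The functions $wg-g$ and $hg-g$ lie in $H_0^1(\Omega_1\cap B)$, and $h$ and $w$ are harmonic. So the last expression equals
\[
a_1(h,g)-a_1(w,g)=\N^{(1)}_{\kappa_1}(0)[f,g]-a_1(w,g).
\]
Thus $a_1(w,g)=0$ for all $g\in C_c^\infty(B)$. Lemma \ref{lem:ucp}, applied to $w-1$, gives $w\equiv1$. In the scalar case $\Phi$ is the identity by Theorem \ref{thm:vol}, and the proof is complete. \qed

\subsection{The case of known density}

When $\sigma$ is known, $\beta$ may vanish or change sign. This covers a contrast agent that is confined to the vessels of an otherwise linear medium with unknown speed.

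\begin{corollary}\label{cor:beta}
Let $\Omega_1=\Omega_2$, let $\sigma_1=\sigma_2$ be admissible, and let $\beta_1,\beta_2\in L^\infty$ be arbitrary. If condition 1 or condition 2 of Theorem \ref{thm:main} holds, then $\beta_1=\beta_2$, and $\kappa_1=\kappa_2$ almost everywhere on $\{\beta_1\ne0\}$.
\end{corollary}

\begin{proof}
Neither \eqref{volumes} nor Lemma \ref{lem:law} uses a lower bound on $|\beta_j|$, and now $H_1=H_2$. Restrict the measures in Lemma \ref{lem:law} to $\mathcal M\setminus\{0\}$. As in the proof of Proposition \ref{prop:homeo}, we obtain
\[
(q_1,\mathrm{id})_*\bigl(\mu_1|_{\{q_1\ne0\}}\bigr)=(q_2,\mathrm{id})_*\bigl(\mu_2|_{\{q_2\ne0\}}\bigr).
\]
So the sets $\{q_j\ne0\}$ agree up to a null set, and on them $\mu_1=\mu_2$ and $q_1=q_2$.
\end{proof}

\section{Admissible densities and sharpness}\label{sec:adm}

Lipschitz fields have the unique continuation property \cite[Theorem 17.2.6]{Hor}. We now describe two larger classes.

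Call $\sigma$ \emph{piecewise Lipschitz} if there is a closed set $Z\subset\R^3$, of zero two-dimensional Hausdorff measure, with the following property. Every point outside $Z$ has arbitrarily small connected neighborhoods that a Lipschitz graph divides into two connected parts, on each of which $\sigma$ is Lipschitz. The set $Z$ accommodates edges and junctions of interfaces.

For $\theta>1$, let $\mathcal S_\theta$ be the set of measurable symmetric fields on $\R^3$ with $\theta^{-1}I\le\sigma\le\theta I$. It is completely metrizable in the topology of $L^1_{\rm loc}$.

\begin{proposition}\label{prop:adm}
Piecewise Lipschitz fields have the unique continuation property. The fields with this property contain a dense $G_\delta$ subset of $\mathcal S_\theta$, and also a dense $G_\delta$ subset of the scalar fields in $\mathcal S_\theta$.
\end{proposition}

\begin{proof}
For the first statement we cross interfaces by a standard argument (compare \cite{BCT}). Let $u$ be a solution in a connected open set $D$, and let $E$ be the interior of its zero set. Suppose that $E$ is nonempty. If $x\in D\setminus Z$ lies in $\overline E$, choose a neighborhood of $x$ in $D$ as in the definition. The set $E$ meets one of its two parts, so $u$ vanishes on that part. Then $u$ solves, in the whole neighborhood, the equation whose coefficient is a Lipschitz elliptic extension of $\sigma$ from the other part. Hence $x\in E$. Since $D\setminus Z$ is connected and dense in $D$, we conclude that $u=0$.

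For the second statement, let $B_1\subset B_2\Subset B_3$ be balls with rational centers and radii, and let $m\in\mathbb N$. Let $F(B_1,B_2,B_3,m)$ be the set of $\sigma\in\mathcal S_\theta$ for which some equation $-\nabla\cdot\sigma\nabla u+Vu=0$ with $|V|\le m$ has a solution in $B_3$ such that
\[
u|_{B_1}=0,\qquad\|u\|_{L^2(B_2)}\ge1,\qquad\|u\|_{L^2(B_3)}\le m .
\]
If unique continuation fails for $\sigma$, then $\sigma$ lies in one of these countably many sets. To see this, take $B_2$ around a boundary point of the interior of the zero set.

Each of these sets is closed. Indeed, let $\sigma_n\to\sigma$, with corresponding $u_n$ and $V_n$. By Caccioppoli's inequality, a subsequence of $u_n$ converges weakly in $H^1_{\rm loc}(B_3)$ and strongly in $L^2_{\rm loc}(B_3)$, and we may assume that $V_n$ converges weak-$*$. Since $\sigma_n\to\sigma$ boundedly and in measure, the equation and the three conditions pass to the limit. These sets contain no smooth field, and smooth fields are dense by mollification. So they are nowhere dense. The same proof applies to scalar fields.
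\end{proof}

The next example shows that the Lipschitz condition is sharp in the H\"older scale. It adapts the construction of Daud\'e, Kamran and Nicoleau \cite{DKN} for the Calder\'on problem.

\begin{proposition}\label{prop:sharp}
For every $b\ge0$ there are a ball $\Omega$, a patch $\Gamma$, and two media on $\Omega$ with the following properties. Their coefficients lie in $C^\alpha(\overline\Omega)$ for every $\alpha<1$, with $\beta_j>0$ on $\overline\Omega$. Their DtN maps on $\Gamma$ agree for every $T$. They are not related by any bi-Lipschitz change of variables.
\end{proposition}

\begin{proof}
Mandache \cite{Man} constructed a bounded, symmetric, uniformly elliptic field $\sigma$ on $\R^3$, H\"older continuous of every order less than one, and a nonzero smooth solution of $\nabla\cdot\sigma\nabla u=0$ that vanishes in a half-space. Choose a ball $\Omega$ in which $u\not\equiv0$, and an open set $W$ in this half-space that meets $\partial\Omega$. For small $\tau$, put $w=1+\tau u$ and consider
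\[
(\sigma_1,\kappa_1,\beta_1)=(\sigma,1,1),\qquad(\sigma_2,\kappa_2,\beta_2)=(w^2\sigma,w^2,w^3).
\]
Since $w$ is $\sigma$-harmonic, $\nabla\cdot w^2\sigma\nabla(p/w)=w\,\nabla\cdot\sigma\nabla p$. So $p$ solves \eqref{main} in the first medium if and only if $p/w$ solves it in the second. The boundary values and the fluxes on $\Gamma$ agree, because $w=1$ in $W$ and $p=0$ on $\partial\Omega\setminus\Gamma$.

A change of variables preserves $\int\kappa$. But $\int_\Omega\kappa_2-\int_\Omega\kappa_1=2\tau\int_\Omega u+\tau^2\int_\Omega u^2$, which is nonzero for all small $\tau\ne0$.
\end{proof}

The same substitution explains the factors in \eqref{gauge}. Let $w$ be a positive Lipschitz function on $\overline\Omega$ that is harmonic and equals $1$ on $\Gamma$. Passing to $\gamma(w^2\sigma,w^2\kappa,w^3\beta)$ replaces $h^f$ by $h^f/w$ and leaves the spectrum of \eqref{loaded} unchanged. So $\gamma$ and $w$ cannot be omitted from Theorem \ref{thm:vol}.

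\section{Conclusion}\label{sec:concl}

Nonlinear acoustic measurements on a small patch determine the density, the sound speed and the coefficient of nonlinearity of a rough medium, together with its shape. The information is already contained in one number, the travel time volume, regarded as a function of a static load. Its Taylor coefficients give the joint distribution of the harmonic functions, weighted by $\beta/\kappa$. This distribution gives the points of the body, and the Green function then gives the coefficients.

Three questions remain open here. In the lossless case we use all observation times, so Theorem \ref{thm:main} does not contain the finite-time result of \cite{AUZ} for smooth speeds, and we do not know whether a finite time suffices for a measurable speed. We prove no stability estimate. Finally, Proposition \ref{prop:sharp} uses partial data and an anisotropic density. We do not know whether admissibility can be dropped when the whole boundary is accessible.

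\end{document}
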